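\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\title[A short proof of non-equilibrium fluctuations]
{A short proof of the non-equilibrium fluctuation theorem for gradient
exclusion processes in dimension $d\le 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landim and Sethuraman recently proved that, in dimension $d\le 3$, the
density fluctuations of a gradient speed-change exclusion process
converge to a generalized Ornstein--Uhlenbeck process, provided the
initial field converges and the initial entropy relative to local
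equilibrium is $o(n^{d/2})$. We give a short proof under the same
hypotheses. The Boltzmann--Gibbs principle follows from one static
inequality by differentiating an $L^q$ norm whose exponent decreases in
time. No bound on the entropy at positive times is needed, and the
convergence is obtained in the Skorohod topology.
\end{abstract}

\maketitle

\section{Introduction}

On the diffusive scale, the density of a conservative lattice gas
follows the solution $u$ of a parabolic equation \cite{kl}. The central
limit theorem which accompanies this law of large numbers concerns the
field
\begin{equation}
\label{field}
X^n_t(F) \;=\; n^{-d/2} \sum_{x\in \bb T^d_n} F(x/n)\,
\big[\, \eta^n_x(t) - u(t,x/n) \,\big] \,.
\end{equation}
The drift of $X^n_t(F)$ is a sum of local functions of the
configuration. To obtain a closed equation, one has to show that its
time integral is asymptotically a linear function of the field. This is
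the Boltzmann--Gibbs principle of Brox and Rost \cite{br}.

For stationary processes the principle is classical
\cite[Chapter 11]{kl}. Away from equilibrium it was long confined to
dimension one, as in Chang and Yau \cite{cy}, or to models with duality,
as in Ravishankar \cite{rav}. Jara and Menezes \cite{jm1, jm2} sharpened
Yau's relative entropy method \cite{yau} and reached $d\le 3$ for a
weakly asymmetric exclusion process. Landim and Sethuraman \cite{ls}
then treated gradient speed-change exclusion processes in $d\le 3$.
Their proof runs a multi-scale scheme twice, once for the entropy and
once for the Boltzmann--Gibbs principle. It rests on a logarithmic
Sobolev inequality and on a second order expansion in the equivalence of
ensembles.

This article proves the theorem of \cite{ls}, Theorem \ref{main} below,
without these tools and by the same argument in the three dimensions.
Besides textbook probability, including the martingale central limit
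theorem, we quote only classical parabolic regularity.

\smallskip\noindent{\it The method.} Let $\nu_t$ be the product measure
with profile $u(t,\cdot)$, and let $V$ be a sum of bounded local
functions with no constant and no linear part. For every density $f$,
\begin{equation}
\label{intro}
\int V f\, d\nu_t \;\le\; \mc D_t(f) \,+\,
C\, \big\{ H_t(f) + n^{d-2} + \log n \big\}\,,
\end{equation}
where $\mc D_t$ is the Dirichlet form and $H_t$ the entropy. The usual
Feynman--Kac inequality cannot exploit \eqref{intro}, since it involves
a supremum over $f$ and $H_t(f)$ may be of order $n^d$. In \cite{jm2}
and \cite{ls}, one therefore first bounds the entropy of the process.
One then cuts $V$ into pieces, some estimated through that bound and the
others through the Feynman--Kac inequality.

We measure instead the Feynman--Kac density in $L^{q(t)}(\nu_t)$, with
$q(t)$ decreasing. The derivative of the exponent produces a negative
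multiple of the entropy, which cancels the entropy in \eqref{intro}.
This bounds an exponential moment of the time integral of $V$, and the
Boltzmann--Gibbs principle follows at once.

\smallskip\noindent{\it The topology.} An exponential moment allows a
union bound over times, so the error term is small uniformly in time.
The field is a continuous function of its initial value, of a martingale
and of this error. Hence no tightness estimate for the field is
required. The convergence holds in the Skorohod space, and not only in
the space $L^1(0,T;\mc H_{-r})$ used in \cite{ls}.

\smallskip\noindent{\it The dimension.} The hypothesis $d\le 3$ is used
only to ensure that $n^{d-2} = o(n^{d/2})$.

\smallskip\noindent{\it Sources and outline.} Section \ref{sec2} states
the theorem, and Section \ref{sec3} the Boltzmann--Gibbs principle.
Section \ref{sec4} contains the computations which use the gradient
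condition. The cancellation behind them, Lemma \ref{deriv}, appears in
another form in \cite[Appendix E]{ls}.

Section \ref{sec5} proves \eqref{intro}. This inequality is a version of
the main lemma of Jara and Menezes \cite[Lemma 3.1]{jm2}, and the plan
of combining a flow, an integration by parts and subgaussian bounds is
theirs. We shorten the proof by ordering the sites, so that all the
bilinear terms become martingale transforms. The flow is the P\'olya urn
flow of Levin and Peres \cite{lp}, and the square which remains is
linearized by a Gaussian vector, as in Hsu, Kakade and Zhang \cite{hkz}.

Section \ref{sec6} proves the Boltzmann--Gibbs principle.
Differentiating a norm along a varying exponent is Gross's device
\cite{gross}. He lets the exponent increase, and pays for it with a
logarithmic Sobolev inequality. We let it decrease, and know of no
earlier use of this for density fluctuations. Section \ref{sec7}
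concludes by standard martingale arguments.

\smallskip\noindent{\it Other models.} The scheme of \cite{ls} is
designed to extend to systems with several particles per site. Section
\ref{sec5} uses that occupation variables take two values, and we make
no claim about such systems.

\section{Notation and Results}
\label{sec2}

Write $\bb T^d_n = (\bb Z/n\bb Z)^d$, $\bb T^d = (\bb R/\bb Z)^d$ and
$\Omega_n = \{0,1\}^{\bb T^d_n}$, and let $e_1,\dots,e_d$ be the unit
vectors. Translations act by $(\tau_x\eta)_z = \eta_{x+z}$ and
$\tau_x g = g\circ\tau_x$. The configuration $\eta^{x,y}$ is $\eta$ with
the values at $x$ and $y$ exchanged.

For $1\le j\le d$, fix a strictly positive local function $c_j$ on
$\{0,1\}^{\bb Z^d}$ which involves neither $\eta_0$ nor $\eta_{e_j}$. As
in \cite{ls}, the gradient condition is the existence of local functions
$h_j$ such that
\begin{equation}
\label{grad}
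c_j(\eta)\, (\eta_{e_j} - \eta_0) \;=\;
\tau_{e_j} h_j(\eta) - h_j(\eta)\,.
\end{equation}
The process $\eta^n(t)$ is the Markov chain on $\Omega_n$ generated by
\begin{equation*}
L_n f(\eta) \;=\; n^2 \sum_{x\in\bb T^d_n} \sum_{j=1}^d
\tau_x c_j(\eta)\, \big[ f(\eta^{x,x+e_j}) - f(\eta) \big]\,.
\end{equation*}
We write $\bb P_\mu$ and $\bb E_\mu$ when it starts from $\mu$, and
$H(\mu|\nu) = \int \log (d\mu/d\nu)\, d\mu$ for the relative entropy.

Let $\chi(\rho)=\rho(1-\rho)$, and let $D_j(\rho)$ be the mean of $c_j$
under the Bernoulli product measure of density $\rho$. It is a
polynomial, positive on $[0,1]$. The hydrodynamic equation is
\begin{equation}
\label{hydro}
\partial_t u \;=\; \sum_{j=1}^d \partial_{x_j}
\big( D_j(u)\, \partial_{x_j} u \big)\,, \qquad u(0,\cdot) = u_0\,.
\end{equation}
We denote by $\nu_t=\nu^n_t$ the product measure on $\Omega_n$ under
which $\eta_x$ has mean $u(t,x/n)$, and set
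\begin{equation*}
\mc A_t F \;=\; \sum_{j=1}^d D_j(u(t,\cdot))\, \partial^2_{x_j} F\,,
\qquad \sigma_j \;=\; \sqrt{2\,\chi(u)\, D_j(u)}\,.
\end{equation*}

Fix $T>0$. Let $C^a$ and $C^{a/2,a}$ be the usual and the parabolic
H\"older spaces. Suppose that $u_0\in C^{p+\beta}(\bb T^d)$, for an
integer $p\ge 4$ and $0<\beta<1$, and that $\mf r\le u_0\le 1-\mf r$ for
some $\mf r>0$. We use two classical facts from
\cite[Chapter V and Theorem IV.5.1]{lsu}. First, \eqref{hydro} has a
unique solution in $C^{(p+\beta)/2,\,p+\beta}([0,T]\times\bb T^d)$, and
$\mf r\le u\le 1-\mf r$. Second, let $a\in(2,p+2+\beta]$ be a
non-integer, $F\in C^a(\bb T^d)$ and $t\le T$. Then the backward problem
$\partial_s G_s + \mc A_s G_s = 0$, $G_t=F$, has a unique solution
$G_s = P_{s,t}F$ in $C^{a/2,a}([0,t]\times\bb T^d)$, and
\begin{equation}
\label{schauder}
\sup_{0\le s\le t\le T} \Vert P_{s,t}F\Vert_{C^a} \;\le\;
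C\, \Vert F\Vert_{C^a}\,.
\end{equation}

\subsection*{The density fluctuation field}

For $m\in\bb Z^d$, let $\phi_m(x) = e^{2\pi i m\cdot x}$ and
$\gamma_m = 1+\Vert m\Vert^2$. For $r\in\bb R$, the Sobolev space
$\mc H_r$ consists of the distributions $X$ on $\bb T^d$ with
$\Vert X\Vert_r^2 = \sum_m \gamma_m^r\, |X(\phi_m)|^2 < \infty$. If
$r>d/2$, the field \eqref{field} has paths in the Skorohod space
$D([0,T],\mc H_{-r})$.

Let $\xi^1,\dots,\xi^d$ be independent space-time white noises,
independent of a random distribution $X_0$. The limiting equation is
\begin{equation}
\label{spde}
dY_t(F) = Y_t(\mc A_t F)\, dt + dM_t(F)\,, \qquad
M_t(F) = \sum_{j=1}^d \int_0^t\!\! \int_{\bb T^d} \sigma_j\,
\partial_{x_j}F \; \xi^j(ds,dx)\,,
\end{equation}
with $Y_0=X_0$. As in \cite{ls}, its solution is the mild one,
\begin{equation}
\label{mild}
Y_t(F) \;=\; X_0(P_{0,t}F) \,+\, \sum_{j=1}^d \int_0^t\!\! \int_{\bb T^d}
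\sigma_j(s,x)\, (\partial_{x_j} P_{s,t}F)(x) \; \xi^j(ds,dx)\,.
\end{equation}

\begin{theorem}
\label{main}
Let $d\le 3$, and let $\mu_n$ be probability measures on $\Omega_n$ such
that
\begin{itemize}
\item[(a)] $H(\mu_n|\nu^n_0) = o(n^{d/2})$;
\item[(b)] under $\mu_n$, the field $X^n_0$ converges in law to $X_0$ in
$\mc H_{-r_0}$, for some $r_0>d/2$;
\item[(c)] $\mf r\le u_0\le 1-\mf r$ and $u_0\in C^{p+\beta}(\bb T^d)$,
for some $\mf r>0$, $0<\beta<1$ and some integer
$p\ge\max\{4,\, r_0+d/2+2\}$.
\end{itemize}
Let $r > \max\{r_0,\, d+5\} + d/2$. Then, under $\bb P_{\mu_n}$, the
field $X^n$ converges in law to the solution $Y$ of \eqref{spde}, both in
$D([0,T],\mc H_{-r})$ and in $L^1(0,T;\mc H_{-r})$.
\end{theorem}

\begin{remark}
Hypotheses (a)--(c) are those of \cite[Theorem 2.2]{ls}. That theorem
asserts the convergence in $L^1(0,T;\mc H_{-r})$ for
$r>\max\{6+(3d+1)/2,\, r_0+d+4\}$, and is thus contained in Theorem
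\ref{main}.
\end{remark}

From now on, (c) is in force and $n$ is large. We abbreviate
\begin{equation*}
u_x = u(t,x/n)\,, \qquad \bar\eta_x = \eta_x - u_x\,, \qquad
w_x = \bar\eta_x/\chi(u_x)\,, \qquad \varkappa_n = n^{d-2}+\log n\,.
\end{equation*}
Constants $C$ may depend on the model, on $u$ and $T$, on the exponents,
and on the size $K$ defined in the next section. They never depend on
$n$ or $t$.

\section{Sketch of the proof of Theorem \ref{main}}
\label{sec3}

For $F\in C^2(\bb T^d)$, Dynkin's formula \cite[Lemma A1.5.1]{kl} gives
\begin{equation}
\label{dynkin}
X^n_t(F) \;=\; X^n_0(F) \,+\, \int_0^t X^n_s(\mc A_s F)\, ds
\,+\, M^n_t(F) \,+\, R^n_t(F)\,,
\end{equation}
where $M^n(F)$ is a martingale,
$R^n_t(F) = n^{-d/2}\int_0^t W^F_s(\eta^n(s))\, ds$, and
\begin{equation}
\label{W}
W^F_t \;=\; \sum_x F(x/n)\, \big[ L_n\eta_x - \partial_t u_x \big]
\,-\, \sum_x (\mc A_t F)(x/n)\, \bar\eta_x\,.
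\end{equation}
We view \eqref{dynkin} as a linear equation for $X^n$ driven by
$M^n+R^n$. The main task is to show that $R^n$ vanishes.

Fix $\ell_0\ge 1$ such that all the $c_j$ and $h_j$ depend only on the
sites of $[-\ell_0,\ell_0]^d$. We call $V\colon\Omega_n\to\bb R$ a
\emph{local sum of size $K$} if $V=\sum_{x\in\bb T^d_n} V_x$, where
$|V_x|\le K$ and $V_x$ depends only on the sites of
$x+[-\ell_0,\ell_0]^d$. The constant and linear parts of $V$ are
measured by
\begin{equation*}
\mc E_t(V) \;=\; \big| E_{\nu_t}[V] \big| \,+\,
\sum_x E_{\nu_t}[V\, \bar\eta_x]^2\,.
\end{equation*}

\begin{theorem}[Boltzmann--Gibbs principle]
\label{bg}
For each $K$ there is a constant $C$ with the following property. If
$(V_t)_{0\le t\le T}$ are local sums of size $K$, continuous in $t$, and
$\mu$ is any probability measure on $\Omega_n$, then
\begin{equation*}
\bb E_\mu \Big[ \sup_{t\le T} \Big| \int_0^t V_s(\eta^n(s))\, ds \Big|
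\Big] \;\le\; C\, \Big\{ H(\mu|\nu_0) + \varkappa_n +
\sup_{t\le T} \mc E_t(V_t) \Big\}\,.
\end{equation*}
\end{theorem}

We check in Section \ref{sec4} that $W^F_t$ is a local sum with
$\mc E_t(W^F_t) = O(n^{d-2})$. By Theorem \ref{bg}, $R^n(F)$ is then of
order $n^{-d/2}\{H(\mu_n|\nu_0)+\varkappa_n\}$, which tends to $0$. The
same theorem identifies the limit of the quadratic variation of $M^n$.

\section{Entropy production}
\label{sec4}

The failure of $\nu_t$ to solve the forward equation is measured by
Yau's function
\begin{equation*}
J_t(\eta) \;=\; n^2 \sum_{x,j} \tau_x c_j(\eta)\,
\Big[ \frac{\nu_t(\eta^{x,x+e_j})}{\nu_t(\eta)} - 1 \Big]
\,-\, \partial_t \log\nu_t(\eta)\,.
\end{equation*}
Indeed, as $\tau_x c_j$ is invariant under the exchange of $x$ and
$x+e_j$, a change of variables gives
\begin{equation}
\label{J}
E_{\nu_t}[J_t\, g] \;=\; E_{\nu_t}[L_n g] \,-\,
\sum_\eta g(\eta)\, \partial_t\nu_t(\eta)
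\qquad\text{for all } g\colon\Omega_n\to\bb R\,.
\end{equation}

\begin{proposition}
\label{local}
There is a constant $K_0$ such that, for $t\le T$ and
$\Vert F\Vert_{C^3}\le 1$, both $J_t$ and $W^F_t$ are local sums of size
$K_0$, and $\mc E_t(J_t)+\mc E_t(W^F_t)\le K_0\, n^{d-2}$.
\end{proposition}

We identify a local function $g$ with the unique polynomial, affine in
each variable, which extends it. Under a product measure with densities
$\varrho=(\varrho_z)$,
\begin{equation}
\label{multi}
E[g] \;=\; g(\varrho)\,, \qquad
E\big[ g\, (\eta_z-\varrho_z) \big] \;=\; \chi(\varrho_z)\,
\frac{\partial g}{\partial\eta_z}(\varrho)\,.
\end{equation}

\begin{lemma}
\label{deriv}
At a constant profile $\varrho\equiv\rho$, we have
$\partial h_j/\partial\eta_z = D_j(\rho)\, \mathbf 1\{z=0\}$.
\end{lemma}

\begin{proof}
Both sides of \eqref{grad} are affine in each variable, so \eqref{grad}
is an identity between polynomials. Differentiating it in $\eta_z$ at
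the constant profile gives
\begin{equation*}
D_j(\rho)\, \big[ \mathbf 1\{z=e_j\} - \mathbf 1\{z=0\} \big] \;=\;
\frac{\partial h_j}{\partial\eta_{z-e_j}} -
\frac{\partial h_j}{\partial\eta_z}\,.
\end{equation*}
Thus $z\mapsto \partial h_j/\partial\eta_z - D_j(\rho)\mathbf 1\{z=0\}$
is invariant under the shift by $e_j$. Having finite support, it
vanishes.
\end{proof}

\begin{lemma}
\label{consist}
Uniformly in $x$ and $t\le T$, we have
$E_{\nu_t}[L_n\eta_x] = \partial_t u_x + O(n^{-2})$.
\end{lemma}

\begin{proof}
By \eqref{grad},
\begin{equation}
\label{Leta}
L_n\eta_x \;=\; n^2 \sum_j \big( \tau_{x+e_j}h_j + \tau_{x-e_j}h_j
- 2\tau_x h_j \big)\,.
\end{equation}
For $\epsilon\in\bb R$ and $y\in\bb T^d$, let $G_j(\epsilon,y)$ be the
value of $h_j$ at the profile $\varrho_z = u(t,y+\epsilon z)$. Its
derivatives of order at most four are bounded uniformly in $t$, and
$E_{\nu_t}[\tau_x h_j] = G_j(1/n,x/n)$. By Lemma \ref{deriv},
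$\partial_\epsilon G_j(0,\cdot)\equiv 0$ and
$\partial_{y_j}G_j(0,\cdot) = D_j(u)\,\partial_{x_j}u$. Taylor's formula,
first in $y$ and then in $\epsilon$, yields
\begin{equation*}
E_{\nu_t}[L_n\eta_x]
\;=\; \sum_j \partial^2_{y_j}G_j(1/n,x/n) + O(n^{-2})
\;=\; \sum_j \partial^2_{y_j}G_j(0,x/n) + O(n^{-2})\,.
\end{equation*}
The last sum equals $\partial_t u_x$ by \eqref{hydro}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Write $\Delta^n_jF(y) = n^2[F(y+e_j/n)+F(y-e_j/n)-2F(y)]$. Let
$U=\log[u/(1-u)]$ at time $t$, and $U_x=U(x/n)$. The ratio in the
definition of $J_t$ equals $e^{-\omega_{x,j}}$, where
$\omega_{x,j} = (U_{x+e_j}-U_x)(\eta_{x+e_j}-\eta_x) = O(1/n)$. By
\eqref{grad} and a summation by parts,
\begin{equation*}
J_t \;=\; \sum_{x,j} \Big\{ \Delta^n_jU(x/n)\, \tau_x h_j
+ n^2\, \tau_x c_j\, \big( e^{-\omega_{x,j}} - 1 + \omega_{x,j} \big)
\Big\} \,-\, \sum_x (\partial_t u_x)\, w_x\,.
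\end{equation*}
This is a local sum of bounded size. Taking $g=1$ in \eqref{J} gives
$E_{\nu_t}[J_t]=0$. Taking $g=\eta_x$ and using Lemma \ref{consist} gives
$E_{\nu_t}[J_t\bar\eta_x]=O(n^{-2})$. Hence $\mc E_t(J_t)=O(n^{d-4})$.

By \eqref{Leta},
$\sum_x F(x/n)L_n\eta_x = \sum_{x,j}\Delta^n_jF(x/n)\,\tau_xh_j$, so
$W^F_t$ is also a local sum of bounded size. Its mean is $O(n^{d-2})$ by
\eqref{W} and Lemma \ref{consist}. The profile varies by $O(1/n)$ on the
support of $\tau_xh_j$. Therefore, by \eqref{multi} and Lemma
\ref{deriv},
\begin{equation*}
E_{\nu_t}[\tau_xh_j\, \bar\eta_y] \;=\;
\chi(u_y)\, D_j(u_y)\, \mathbf 1\{x=y\} + O(1/n)\,,
\end{equation*}
and the left-hand side vanishes unless $y\in x+[-\ell_0,\ell_0]^d$. Thus
\begin{equation*}
E_{\nu_t}[W^F_t\bar\eta_y] \;=\; \chi(u_y)\sum_j D_j(u_y)\,
(\Delta^n_jF-\partial^2_{x_j}F)(y/n) + O(1/n) \;=\; O(1/n)\,,
\end{equation*}
and $\mc E_t(W^F_t)=O(n^{d-2})$.
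\end{proof}

\section{Entropy and concentration estimates}
\label{sec5}

For a probability density $f$ with respect to $\nu_t$, let
$H_t(f)=\int f\log f\, d\nu_t$ and
\begin{equation*}
\mc D_t(f) \;=\; n^2\sum_{x,j} \int \tau_xc_j(\eta)\,
\Big[ \sqrt{f(\eta^{x,x+e_j})}-\sqrt{f(\eta)} \Big]^2\, \nu_t(d\eta)\,.
\end{equation*}
This section proves the following form of \eqref{intro}.

\begin{proposition}
\label{static}
For each $K$ there is a constant $C_0$ such that
\begin{equation*}
\int Vf\, d\nu_t \;\le\; \mc D_t(f) \,+\,
C_0\, \big\{ H_t(f)+\varkappa_n+\mc E_t(V) \big\}
\end{equation*}
for all $t\le T$, all local sums $V$ of size $K$ and all densities $f$
with respect to $\nu_t$.
\end{proposition}

Fix $t$ and $f$, write $\nu$, $H$, $\mc D$ for $\nu_t$, $H_t(f)$,
$\mc D_t(f)$, and set $\langle g\rangle=\int gf\, d\nu$. The entropy
inequality reads $\langle g\rangle\le H+\log\int e^g\, d\nu$. For a family
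$Z=(Z_x)_{x\in\bb T^d_n}$, let $\Vert Z\Vert^2=\sum_xZ_x^2$.

Choose an origin, identify $\bb T^d_n$ with $\{0,\dots,n-1\}^d$, and let
$\prec$ be the lexicographic order. A family $Z$ of functions on
$\Omega_n$ is \emph{predictable} if each $Z_x$ depends only on
$\{\eta_y: y\prec x\}$.

\subsection*{Predictable sums}

The first two lemmata bound sums with predictable coefficients in terms
of $\langle\Vert Z\Vert^2\rangle$.

\begin{lemma}
\label{azuma}
Let $Z$ be predictable and $b=1/(2\mf r^2)$. Then
\begin{equation*}
\int \exp\Big\{ \sum_xZ_xw_x-b\,\Vert Z\Vert^2 \Big\}\, d\nu \;\le\; 1
\qquad\text{and}\qquad
\Big\langle \sum_xZ_xw_x \Big\rangle \;\le\;
H+b\,\big\langle \Vert Z\Vert^2 \big\rangle\,.
\end{equation*}
\end{lemma}

\begin{proof}
Under $\nu$, the variable $w_x$ is centered and bounded by $1/\mf r$. By
Hoeffding's lemma, $\int e^{zw_x-bz^2}d\nu\le 1$ for all $z\in\bb R$.
Integrating out the sites in decreasing order proves the first bound.
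The second follows from the entropy inequality.
\end{proof}

\begin{lemma}
\label{ibp}
Fix $j$ and $0<\delta\le 1$. If $Z$ is predictable and $Z_x=0$ whenever
$x_j=n-1$, then
\begin{equation*}
\Big\langle n\sum_xZ_x\,(w_x-w_{x+e_j}) \Big\rangle \;\le\;
\delta\,\mc D + H + \frac C\delta\,
\big\langle \Vert Z\Vert^2 \big\rangle\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $x_j<n-1$ and $y=x+e_j$, so that $x\prec y$. The density of $\nu$
conditioned on $\{\eta_x=1,\eta_y=0\}$ is
\begin{equation*}
s_{x,y} \;=\; \frac{\eta_x(1-\eta_y)}{u_x(1-u_y)} \;=\;
\big[ 1+(1-u_x)w_x \big]\, \big[ 1-u_yw_y \big]\,.
\end{equation*}
Expanding the product, we find
\begin{equation*}
w_x-w_y \;=\; (s_{x,y}-s_{y,x}) \,+\, (u_y-u_x)\, w_xw_y\,.
\end{equation*}
The last term contributes $\sum_yZ'_yw_y$ to the sum, where
$Z'_y=n(u_y-u_x)Z_xw_x$. The family $Z'$ is predictable and
$\Vert Z'\Vert\le C\Vert Z\Vert$. By Lemma \ref{azuma}, this contribution
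is at most $H+C\langle\Vert Z\Vert^2\rangle$.

The exchange of $x$ and $y$ maps $s_{y,x}\,d\nu$ to $s_{x,y}\,d\nu$ and
leaves $Z_x$ unchanged. Hence, with $\tilde f(\eta)=f(\eta^{x,y})$ and any
$\epsilon>0$,
\begin{align*}
\big\langle nZ_x(s_{x,y}-s_{y,x}) \big\rangle
\;&=\; \int nZ_x\,(f-\tilde f)\, s_{x,y}\, d\nu \\
&\le\; \epsilon\, n^2\!\int \big( f^{1/2}-\tilde f^{1/2} \big)^2
s_{x,y}\, d\nu \,+\, \frac1{2\epsilon}\int Z_x^2\,(f+\tilde f)\,
s_{x,y}\, d\nu\,.
\end{align*}
The last integral equals $\langle Z_x^2(s_{x,y}+s_{y,x})\rangle$, and
$s_{x,y}+s_{y,x}\le\mf r^{-2}$. Take $\epsilon=\delta\,\mf r^2\min c_j$
and sum over $x$.
\end{proof}

\subsection*{Averaging}

The coefficients $Z$ will be convolutions
$(\psi*a)_y=\sum_x\psi(y-x)\,a_x$. The next lemma bounds their norm, and
the following one provides the kernels.

\begin{lemma}
\label{square}
Let $B>0$, and let $a=(a_x)$ be functions on $\Omega_n$ such that
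$\int e^{\zeta\cdot a}\, d\nu\le e^{B\Vert\zeta\Vert^2}$ for all
$\zeta\in\bb R^{\bb T^d_n}$. If $\sum_z|\psi(z)|\le 1$, then
\begin{equation*}
\big\langle \Vert\psi*a\Vert^2 \big\rangle \;\le\;
8B\, \big\{ H+n^d\,\Vert\psi\Vert^2 \big\}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Psi$ be the operator of convolution with $\psi$. The eigenvalues
$\lambda_i$ of $\Psi\Psi^*$ lie in $[0,1]$, and their sum is
$n^d\Vert\psi\Vert^2$. If $\mathbf E$ denotes the average over a standard
Gaussian vector $\zeta$, then
\begin{equation*}
\int e^{\Vert\Psi a\Vert^2/(8B)}\, d\nu
\;=\; \mathbf E\int e^{\zeta\cdot\Psi a/(2\sqrt B)}\, d\nu
\;\le\; \mathbf E\, e^{\Vert\Psi^*\zeta\Vert^2/4}
\;=\; \prod_i \big(1-\lambda_i/2\big)^{-1/2}
\;\le\; e^{\sum_i\lambda_i}\,.
\end{equation*}
The entropy inequality concludes.
\end{proof}

\begin{lemma}
\label{flow}
Let $\ell=\lfloor n/3\rfloor$. There are functions
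$\psi_0,\dots,\psi_d\ge 0$, supported in $\{0,\dots,\ell-1\}^d$, such that
$\sum_z\psi_j(z)\le 1$, $n^d\Vert\psi_j\Vert^2\le C\varkappa_n$ and, for
every $g\colon\bb Z^d\to\bb R$,
\begin{equation}
\label{tele}
g(0) \;=\; \sum_z\psi_0(z)\,g(z) \,+\,
n\sum_{j=1}^d\sum_z\psi_j(z)\, \big[ g(z)-g(z+e_j) \big]\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma_i$ be the set of points of $\bb Z^d$ whose coordinates are
non-negative and sum to $i$. Consider P\'olya's urn: $S_0=0$, and given
$S_i=z$, the next position is $z+e_j$ with probability $(z_j+1)/(i+d)$.
By induction, $S_i$ is uniform on $\Sigma_i$. Indeed, each
$z\in\Sigma_{i+1}$ is then reached with probability
$|\Sigma_i|^{-1}\sum_jz_j/(i+d)$, which does not depend on $z$.

Let $I$ be independent of $S$ and uniform on $\{0,\dots,\ell-1\}$. Let
$\psi_0$ be the law of $S_I$. For $j\ge1$, let $n\psi_j(z)$ be the
probability that the path $S_0,\dots,S_I$ steps from $z$ to $z+e_j$. Then
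\eqref{tele} is the expectation of the identity
$g(0)=g(S_I)+\sum_{i<I}[g(S_i)-g(S_{i+1})]$.

Each of the functions $\psi_0,\dots,\psi_d$ is at most
$1/(\ell\,|\Sigma_i|)$ on $\Sigma_i$ for $i<\ell$, and vanishes elsewhere.
Hence its sum is at most $1$, and
\begin{equation*}
n^d\,\Vert\psi_j\Vert^2 \;\le\; \frac{n^d}{\ell^2}\sum_{i<\ell}
\frac1{|\Sigma_i|} \;\le\; C\,n^{d-2}\sum_{i=1}^n i^{1-d}
\;\le\; C\varkappa_n\,. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{static}]
The products $w_A=\prod_{x\in A}w_x$, $A\subset\bb T^d_n$, form an
orthogonal basis of $L^2(\nu)$, and $V=\sum_Av_Aw_A$ with
$v_A=E_\nu[V\prod_{x\in A}\bar\eta_x]$. For $A\ne\varnothing$, the term
$V_x$ contributes to $v_A$ only if $A\subset x+[-\ell_0,\ell_0]^d$. Thus
$|v_A|\le C$, and $v_A=0$ unless $A$ lies in such a cube.

By Lemma \ref{azuma} with deterministic coefficients, the terms with
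$|A|\le 1$ contribute at most $H+C\,\mc E_t(V)$ to $\langle V\rangle$.

Let $Q=\{0,\dots,\lfloor n/2\rfloor\}^d$, and consider its $3^d$
translates by the vectors with coordinates in
$\{0,\lfloor n/3\rfloor,\lfloor 2n/3\rfloor\}$. As $n$ is large, each set
$A$ with $|A|\ge 2$ and $v_A\ne0$ lies in one of them, and we assign it to
one. Since the origin was arbitrary, it suffices to prove that
\begin{equation}
\label{goal}
\langle V'\rangle \;\le\; 3^{-d}\,\mc D+C\,(H+\varkappa_n)\,,
\qquad V'=\sum_{A\in\mc F}v_Aw_A\,,
\end{equation}
where $\mc F$ is the family of sets assigned to $Q$.

Grouping these sets by their largest element, we write
\begin{equation*}
V'=\sum_xa_xw_x\,, \qquad
a_x=\sum_{A\in\mc F,\ \max A=x}v_A\,w_{A\setminus\{x\}}\,.
\end{equation*}
The family $a$ is predictable and vanishes outside $Q$. The sets
$A\setminus\{x\}$ are not empty, so we may group them in turn by their
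largest element. For $\zeta\in\bb R^{\bb T^d_n}$, this gives
$\zeta\cdot a=\sum_yZ_yw_y$, where $Z$ is predictable and
$|Z_y|\le C\sum_{|x-y|_\infty\le2\ell_0}|\zeta_x|$. In particular,
$\Vert Z\Vert\le C\Vert\zeta\Vert$. By the first bound of Lemma
\ref{azuma}, $a$ satisfies the hypothesis of Lemma \ref{square} with
$B=C$.

Now apply \eqref{tele} to $g(z)=w_{x+z}$, multiply by $a_x$ and sum over
$x$:
\begin{equation*}
V' \;=\; \sum_yZ^0_y\,w_y \,+\,
n\sum_{j=1}^d\sum_yZ^j_y\,(w_y-w_{y+e_j})\,, \qquad Z^j=\psi_j*a\,.
\end{equation*}
If $x\in Q$ and $\psi_j(z)\ne0$, the coordinates of $y=x+z$ satisfy
$x_i\le y_i<n-1$. Hence each $Z^j$ is predictable, and vanishes at the
sites having a coordinate equal to $n-1$. By Lemma \ref{azuma}, and Lemma
\ref{ibp} with $\delta=3^{-d}/d$,
\begin{equation*}
\langle V'\rangle \;\le\; 3^{-d}\,\mc D+(d+1)\,H+
C\sum_{j=0}^d \big\langle \Vert\psi_j*a\Vert^2 \big\rangle\,.
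\end{equation*}
By Lemmata \ref{square} and \ref{flow}, the last sum is at most
$C(H+\varkappa_n)$. This proves \eqref{goal}.
\end{proof}

\section{The Boltzmann--Gibbs principle}
\label{sec6}

We deduce Theorem \ref{bg} from an exponential estimate for the process
started from $\nu_0$.

\begin{proposition}
\label{expo}
For each $K$ there are constants $\lambda>0$ and $C$ such that, for every
family $(V_t)$ as in Theorem \ref{bg} and every $t\le T$,
\begin{equation*}
\log\bb E_{\nu_0}\Big[ \exp\Big\{ \lambda\int_0^tV_s(\eta^n(s))\, ds
\Big\} \Big] \;\le\; C\, \Big\{ \varkappa_n+\sup_{s\le T}\mc E_s(V_s)
\Big\}\,.
\end{equation*}
\end{proposition}

For $\lambda>0$, define the Feynman--Kac density $f_t$ by
\begin{equation*}
f_t(\eta)\,\nu_t(\eta) \;=\; \bb E_{\nu_0}\Big[
e^{\lambda\int_0^tV_s(\eta^n(s))\, ds}\; \mathbf 1\{\eta^n(t)=\eta\}
\Big]\,.
\end{equation*}
It is positive and of class $C^1$ in $t$, and $f_0=1$. For every
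$G\colon\Omega_n\to\bb R$, it satisfies the forward equation
\begin{equation}
\label{forward}
\frac d{dt}\int G\,f_t\, d\nu_t \;=\;
\int (L_nG+\lambda V_tG)\, f_t\, d\nu_t\,.
\end{equation}

\begin{lemma}
\label{gross}
Let $\theta\colon[0,T]\to(0,1/2]$ be of class $C^1$, and let
$q=1/(1-\theta)$. Set $\mc Z_t=\int f_t^{q(t)}d\nu_t$ and
$g_t=f_t^{q(t)}/\mc Z_t$. Then
\begin{equation*}
\frac d{dt}\log\Vert f_t\Vert_{L^{q(t)}(\nu_t)} \;\le\;
\theta\,\Big\{ \int \Big( J_t+\frac\lambda\theta\,V_t \Big)\, g_t\, d\nu_t
-\mc D_t(g_t) \Big\} \,+\, \theta'\,H_t(g_t)\,.
\end{equation*}
\end{lemma}

\begin{proof}
We omit the index $t$. Differentiate
$\mc Z=\sum_\eta(f\nu)^q\,\nu^{1-q}$ and use \eqref{forward} with
$G=f^{q-1}$:
\begin{equation*}
\mc Z' \;=\; q\int \big( f\,L_nf^{q-1}+\lambda Vf^q \big)\, d\nu
\,-\, (q-1)\sum_\eta f^q\,\partial_t\nu \,+\, q'\int f^q\log f\, d\nu\,.
\end{equation*}
Since $\theta=(q-1)/q$, $\theta'=q'/q^2$ and $f=(\mc Zg)^{1-\theta}$, it
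follows that
\begin{equation}
\label{dlog}
\frac d{dt}\,\frac{\log\mc Z}q \;=\; \int g^{1-\theta}L_ng^\theta\, d\nu
\,+\, \lambda\int Vg\, d\nu \,-\, \theta\sum_\eta g\,\partial_t\nu
\,+\, \theta'H(g)\,.
\end{equation}
As $2\theta\le1$, concavity gives $s^{2\theta}-1\le2\theta(s-1)$ for
$s>0$. Taking $s=\sqrt{b/a}$, we get
\begin{equation*}
a^{1-\theta}(b^\theta-a^\theta) \;\le\; 2\theta\,(\sqrt{ab}-a)
\;=\; \theta\,\big[ b-a-(\sqrt b-\sqrt a)^2 \big]\,, \qquad a,b>0\,.
\end{equation*}
The first integral in \eqref{dlog} is therefore at most
$\theta\{E_\nu[L_ng]-\mc D(g)\}$. The lemma follows from \eqref{J}.
\end{proof}

\begin{remark}
For $\theta\equiv1/2$, Lemma \ref{gross} gives the Feynman--Kac
inequality of \cite[Lemma A.2]{jm2}. For $V=0$, dividing by a constant
$\theta$ and letting $\theta\to0$ gives Yau's inequality
\cite[Lemma A.1]{jm2}.
\end{remark}

\begin{proof}[Proof of Proposition \ref{expo}]
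Let $C_0$ be the constant of Proposition \ref{static} for the size
$K_0+K$. Choose
\begin{equation*}
\theta(t)=\tfrac12\,e^{-C_0t}\,, \qquad \lambda=\theta(T)\,.
\end{equation*}
Since $\lambda/\theta\le1$, Proposition \ref{local} shows that
$J_t+(\lambda/\theta)V_t$ is a local sum of size $K_0+K$, and that
$\mc E_t(J_t+(\lambda/\theta)V_t)\le2K_0n^{d-2}+2\mc E_t(V_t)$. By Lemma
\ref{gross} and Proposition \ref{static},
\begin{equation*}
\frac d{dt}\log\Vert f_t\Vert_{L^{q(t)}(\nu_t)} \;\le\;
(C_0\,\theta+\theta')\,H_t(g_t) \,+\, C\,\{\varkappa_n+\mc E_t(V_t)\}\,.
\end{equation*}
The entropy term vanishes by the choice of $\theta$. Integrate in time,
recalling that $f_0=1$. The expectation to be estimated equals
$\Vert f_t\Vert_{L^1(\nu_t)}$, which is at most
$\Vert f_t\Vert_{L^{q(t)}(\nu_t)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bg}]
Let $S_t=\int_0^tV_s(\eta^n(s))\, ds$ and $S^*=\sup_{t\le T}|S_t|$. Let
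$t_i=iT/n^d$ for $1\le i\le n^d$. Since $|V_s|\le Kn^d$, we have
$S^*\le KT+\max_i|S_{t_i}|$, so that
\begin{equation*}
e^{\lambda S^*} \;\le\; e^{\lambda KT}\sum_{i=1}^{n^d}
\big( e^{\lambda S_{t_i}}+e^{-\lambda S_{t_i}} \big)\,.
\end{equation*}
Apply Proposition \ref{expo} to $V$ and to $-V$. As
$\log n\le\varkappa_n$, we obtain
$\log\bb E_{\nu_0}[e^{\lambda S^*}]\le
C\{\varkappa_n+\sup_t\mc E_t(V_t)\}$. The entropy of $\bb P_\mu$ relative
to $\bb P_{\nu_0}$ equals $H(\mu|\nu_0)$. Hence
$\lambda\,\bb E_\mu[S^*]\le H(\mu|\nu_0)+\log\bb E_{\nu_0}[e^{\lambda
S^*}]$, which proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec7}

We solve \eqref{dynkin} for $X^n$, and then pass to the limit in the
data. Since $r_0>d/2$ and $p$ is an integer, hypothesis (c) implies that
$p\ge d+3$ and $p>r_0$. We may therefore fix non-integers $\alpha$,
$\alpha'$ and a real number $k$ such that
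\begin{equation*}
\max\{r_0,\,d+5\}<\alpha<\alpha'<\min\{r-d/2,\ p+2+\beta\}\,, \qquad
d+3<k<\alpha-2\,.
\end{equation*}
Recall that $\mc H_s\subset C^a$ if $s>a+d/2$, and that
$C^a\subset\mc H_s$ if $a>s$, with continuous inclusions. Thus
$\mc H_r\subset C^{\alpha'}$. The coefficients of $\mc A_s$ are bounded in
$C^{\alpha-2}$, so \eqref{schauder} gives
\begin{equation}
\label{reg}
\Vert P_{0,t}F\Vert_{r_0}+\Vert\mc A_sP_{s,t}F\Vert_k \;\le\;
C\,\Vert F\Vert_{C^\alpha}\,, \qquad 0\le s\le t\le T\,.
\end{equation}
For fixed $n$, each term of \eqref{dynkin} involves only finitely many
values of $F$ and of its second derivatives. In particular, $M^n$ and
$R^n$ have paths in $D([0,T],\mc H_{-k})$.

\subsection*{The linear equation}

For $X\in\mc H_{-r_0}$, $N\in D([0,T],\mc H_{-k})$ and $F\in\mc H_r$, let
\begin{equation*}
\Phi(X,N)_t(F) \;=\; N_t(F)+X(P_{0,t}F)+
\int_0^tN_s(\mc A_sP_{s,t}F)\, ds\,.
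\end{equation*}
This form of Duhamel's formula is also used in \cite[Appendix F]{ls}.

\begin{lemma}
\label{linear}
The map $\Phi$ is continuous from
$\mc H_{-r_0}\times D([0,T],\mc H_{-k})$ to $D([0,T],\mc H_{-r})$, and
$X^n=\Phi(X^n_0,M^n+R^n)$.
\end{lemma}

\begin{proof}
Let $\Phi_0(X,N)=\Phi(X,N)-N$. This map is linear, and by \eqref{reg},
\begin{equation}
\label{phi0}
\sup_{t\le T}\Vert\Phi_0(X,N)_t\Vert_{-r} \;\le\;
C\,\Big\{ \Vert X\Vert_{-r_0}+\int_0^T\Vert N_s\Vert_{-k}\, ds \Big\}\,.
\end{equation}
Let $t\le t'$ and $\Vert F\Vert_r\le1$. The function
$P_{t,t'}F-F=\int_t^{t'}\mc A_sP_{s,t'}F\, ds$ is $O(t'-t)$ in the supremum
norm, and is bounded in $C^{\alpha'}$. By interpolation, it tends to $0$
in $C^\alpha$ as $t'-t\to0$, uniformly in $F$. Since
$P_{s,t'}F-P_{s,t}F=P_{s,t}(P_{t,t'}F-F)$, the bound \eqref{reg} shows
that $\Phi_0(X,N)$ is a continuous path in $\mc H_{-r}$.

Skorohod convergence implies bounded convergence at almost every time,
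hence convergence in $L^1$. By \eqref{phi0}, the map $\Phi_0$ is thus
continuous with values in $C([0,T],\mc H_{-r})$. Adding a uniformly
convergent sequence of continuous paths preserves Skorohod convergence,
so $\Phi$ is continuous.

Finally, let $N^n=M^n+R^n$ and $G_s=P_{s,t}F$. As $\alpha>4$, the map
$s\mapsto G_s$ is continuously differentiable in $C^2(\bb T^d)$, with
derivative $-\mc A_sG_s$. By \eqref{dynkin}, the function
$s\mapsto(X^n_s-N^n_s)(G_s)$ is Lipschitz, with derivative almost
everywhere equal to
\begin{equation*}
X^n_s(\mc A_sG_s)-(X^n_s-N^n_s)(\mc A_sG_s) \;=\; N^n_s(\mc A_sG_s)\,.
\end{equation*}
Integrating over $[0,t]$ gives $X^n_t(F)=\Phi(X^n_0,N^n)_t(F)$.
\end{proof}

\subsection*{Convergence of the data}

\begin{lemma}
\label{rem}
We have
$\lim_n\bb E_{\mu_n}\big[\sup_{t\le T}\Vert R^n_t\Vert_{-k}\big]=0$.
\end{lemma}

\begin{proof}
Let $\epsilon_n=n^{-d/2}\{H(\mu_n|\nu_0)+\varkappa_n\}$, which tends to
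$0$ by (a) and because $d\le3$. By Theorem \ref{bg}, Proposition
\ref{local} and linearity in $F$,
$\bb E_{\mu_n}[\sup_t|R^n_t(F)|]\le C\epsilon_n\Vert F\Vert_{C^3}$. Apply
this to the real and imaginary parts of $\phi_m$:
\begin{equation*}
\bb E_{\mu_n}\Big[ \sup_{t\le T}\Vert R^n_t\Vert_{-k} \Big] \;\le\;
\sum_m\gamma_m^{-k/2}\,\bb E_{\mu_n}\Big[ \sup_{t\le T}|R^n_t(\phi_m)|
\Big] \;\le\; C\epsilon_n\sum_m\gamma_m^{(3-k)/2}\,.
\end{equation*}
The series converges since $k>d+3$.
\end{proof}

We use the martingale central limit theorem in the following form
\cite[Theorem 7.1.4]{ek}. Consider a sequence of square integrable
martingales in a fixed Euclidean space, starting from $0$, whose jumps
are bounded by constants tending to $0$. Suppose that their predictable
covariations are continuous and converge in probability, at each time, to
a continuous deterministic function. Then the sequence converges in law,
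in the Skorohod topology, to the continuous Gaussian martingale with that
covariation.

\begin{lemma}
\label{mart}
Under $\bb P_{\mu_n}$, the pair $(X^n_0,M^n)$ converges in law to
$(X_0,M)$ in $\mc H_{-r_0}\times D([0,T],\mc H_{-k})$, where $M$ is given
by \eqref{spde} and is independent of $X_0$.
\end{lemma}

\begin{proof}
Fix a smooth real function $F$. The jumps of $M^n(F)$ are
$O(n^{-1-d/2})$. Its predictable quadratic variation is
$n^{-d}\int_0^t\Gamma(\eta^n(s))\, ds$, where
\begin{equation*}
\Gamma \;=\; \sum_{x,j}n^2\big[ F((x+e_j)/n)-F(x/n) \big]^2\,
\tau_xc_j\,(\eta_{x+e_j}-\eta_x)^2\,.
\end{equation*}
The functions $V_s=n^{-d/4}(\Gamma-E_{\nu_s}[\Gamma])$ are local sums of
bounded size, with $\mc E_s(V_s)=O(n^{d/2})$. By Theorem \ref{bg},
replacing $\Gamma$ by $E_{\nu_s}[\Gamma]$ changes the quadratic variation
by $O(n^{-d/4})$ in $L^1(\bb P_{\mu_n})$. Moreover,
\begin{equation*}
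E_{\nu_s}\big[ \tau_xc_j\,(\eta_{x+e_j}-\eta_x)^2 \big] \;=\;
\sigma_j(s,x/n)^2+O(1/n)\,.
\end{equation*}
Hence the quadratic variation of $M^n(F)$ converges in probability to
that of $M(F)$. By polarization and the martingale central limit theorem,
any finite set of Fourier modes of $M^n$ converges in law to the
corresponding modes of $M$.

Since $\Gamma\le Cn^d\Vert F\Vert^2_{C^1}$, Doob's inequality gives
\begin{equation*}
\bb E_{\mu_n}\Big[ \sup_{t\le T}\sum_{\Vert m\Vert>m_0}\gamma_m^{-k}\,
|M^n_t(\phi_m)|^2 \Big] \;\le\; C\sum_{\Vert m\Vert>m_0}\gamma_m^{1-k}\,,
\end{equation*}
and the same bound holds for $M$. The right-hand side does not depend on
$n$ and vanishes as $m_0\to\infty$. Thus $M$ has continuous paths in
$\mc H_{-k}$, and $M^n$ converges in law to $M$ in $D([0,T],\mc H_{-k})$.

To obtain the independence, let $\varphi\colon\mc H_{-r_0}\to[1,2]$ be
continuous. Reweight $\mu_n$ by the density
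$\varphi(X^n_0)/E_{\mu_n}[\varphi(X^n_0)]$. Only the initial law changes,
so $M^n$ remains a martingale with the same quadratic variation. The
density is at most $2$, so the estimates above remain valid, and $M^n$
still converges to $M$. This means that
\begin{equation*}
\lim_{n\to\infty}\bb E_{\mu_n}\big[ \varphi(X^n_0)\,G(M^n) \big] \;=\;
E[\varphi(X_0)]\;E[G(M)]
\end{equation*}
for every bounded continuous function $G$. The pair $(X^n_0,M^n)$ is
tight because its components converge, and this identity shows that every
limit point is the product law.
\end{proof}

\subsection*{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmata \ref{rem} and \ref{mart}, $(X^n_0,M^n+R^n)$ converges in law to
$(X_0,M)$. By Lemma \ref{linear}, $X^n$ converges in law to $\Phi(X_0,M)$
in $D([0,T],\mc H_{-r})$, and therefore also in $L^1(0,T;\mc H_{-r})$.

It remains to recognize the limit. Since
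$F+\int_v^t\mc A_sP_{s,t}F\, ds=P_{v,t}F$, the stochastic Fubini theorem
gives
\begin{equation*}
M_t(F)+\int_0^tM_s(\mc A_sP_{s,t}F)\, ds \;=\;
\sum_{j=1}^d\int_0^t\!\!\int_{\bb T^d}\sigma_j(v,x)\,
(\partial_{x_j}P_{v,t}F)(x)\;\xi^j(dv,dx)\,.
\end{equation*}
Hence $\Phi(X_0,M)$ is the process $Y$ defined in \eqref{mild}.
\end{proof}

\end{document}
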